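\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\origin}{o}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Minimal covering bodies and private points]{Minimal covering bodies and their private points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Codenotti, Freyer and Krivoku\'ca that a $d$-dimensional minimal covering body is a polytope with at least $2d$ facets. Both assertions are obtained by moving a point that is covered only once: a dilation gives polytopality, and a translation gives the facet bound. In addition, it is shown that the bound is attained exactly by the tiling parallelepipeds.
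\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\RR^d$ is \emph{covering} if $K+\ZZ^d=\RR^d$, and it is \emph{minimal covering} if, in addition, no convex body properly contained in $K$ is covering. The basic examples are the convex \emph{tiles}, the covering bodies whose integer translates have pairwise disjoint interiors. In the plane there are no other examples, but Xue and Zong \cite{xuezong} showed that this changes from dimension three on. Codenotti, Freyer and Krivoku\'ca \cite[Theorem 1.1]{cfk} proved that two properties of convex tiles persist nevertheless.

\begin{theorem}[Theorems \ref{thm:polytope} and \ref{thm:facets}]
\label{thm:main}
Every minimal covering body in $\RR^d$ is a polytope, and the number of its facets is at least $2d$.
\end{theorem}

Polytopality was obtained independently by Lian and Xue \cite[Proposition 3.3]{lianxue}. The purpose of this note is to give a simpler proof of the whole theorem.

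The proofs of polytopality in \cite{cfk} and \cite{lianxue} follow a common plan. To each exposed point $v$ they attach the lattice set $(K-v)\cap\ZZ^d$, and they show that this set determines $v$. This step uses a central projection onto a hyperplane exposing $v$, with a separate case for the ray through $v$. They conclude by counting lattice sets and applying Straszewicz's theorem. For the facet bound, \cite{cfk} then develops a second local criterion for minimality, in terms of cones of feasible directions, and separates a direction from the cones of all other translates at a vertex.

We need no exposed points, lattice sets, projections or cones. Call a point of $K$ \emph{private} if it lies in no other integer translate of $K$. Let $w$ be private and close to a point $x\in K$. The translate that covers $2w-x$ also contains $x$, hence it contains $w$, and so it is $K$ itself. This shows that extreme points cannot accumulate at $x$, and polytopality follows by compactness. Next let $x$ be a vertex and let $u$ be a short vector parallel to all facets that miss $x$. The same reasoning applies to $w\pm u$ in place of $2w-x$ and forces $u=\origin$, which gives the facet bound.

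The second argument also leads to the case of equality. This is a supplement and plays no part in the proof of Theorem \ref{thm:main}.

\begin{theorem}[Theorem \ref{thm:equality_text}]
\label{thm:equality}
The minimal covering bodies in $\RR^d$ with exactly $2d$ facets are the parallelepipeds that are tiles.
\end{theorem}

\subsection*{Related concepts}

Several ingredients come from the earlier proofs. Private points appear, without the name, in \cite[Lemma 2.2]{cfk} and \cite[Lemma 3.2]{lianxue}, where they are found near every exposed point by cutting off a cap. Our Lemma \ref{lem:private} is the same idea for extreme points. Both papers use the local finiteness property \eqref{eq:local}, and both show that a point is not private by placing it on a segment inside another translate. Counting $d$ facets through a vertex and $d$ facets that miss it is the strategy of \cite[Theorem 2.7]{cfk}, and the statement of our Lemma \ref{lem:push} can be extracted from the proof given there. What we contribute are the midpoint and compactness argument for Theorem \ref{thm:polytope}, the direct proof of Lemma \ref{lem:push}, and Theorem \ref{thm:equality}.

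The private points of a covering body form the complement of a locally finite union of convex sets, and polytopes are known to arise from sets of this kind. Lawrence and Soltan \cite{lawrencesoltan} study complements of finite unions of convex sets alongside their theorem that the convex transversals of finitely many sets intersect in a polytope. Lehel and T\'oth \cite{leheltoth} show that the hollow enclosed by $d+1$ compact convex sets in $\RR^d$, any $d$ of which meet while all of them do not, has a simplex as its closed convex hull. None of the results mentioned so far is used below.

\subsection*{Outline}
Section \ref{sec:minimal} contains the complete proof of Theorem \ref{thm:main}. Section \ref{sec:equality} treats the case of equality.

\section{Minimal covering bodies}
\label{sec:minimal}

Besides elementary properties of polytopes, we use two textbook facts \cite[Sections 1.1 and 1.4]{schneider}. The convex hull of a compact set in $\RR^d$ is compact, and a compact convex set in $\RR^d$ is the convex hull of its extreme points (Minkowski's theorem). A compact set whose integer translates cover $\RR^d$ has volume at least $1$, so it is immaterial whether convex bodies are required to have interior points.

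Throughout this section, $K\subset\RR^d$ is a minimal covering body, a \emph{translate} is a set $K+z$ with $z\in\ZZ^d$, and $\ball(x,r)$ is the open Euclidean ball with center $x$ and radius $r$. The translates are closed, and a bounded set meets only finitely many of them. Hence, for every $x\in\RR^d$ we can fix $r_x>0$ such that
\begin{equation}
\label{eq:local}
\text{every translate that meets $\ball(x,2r_x)$ contains $x$.}
\end{equation}
Minimality is used only through the following lemma.

\begin{lemma}
\label{lem:private}
Every extreme point $v$ of $K$ is a limit of private points.
\end{lemma}

\begin{proof}
Let $B=\ball(v,\varepsilon)$ with $0<\varepsilon<\tfrac12$. The compact convex set $L=\conv(K\setminus B)$ is contained in $K\setminus\{v\}$, because the latter set is convex. By minimality $L$ is not covering, so some coset of $\ZZ^d$ in $\RR^d$ misses $L$. This coset meets $K$, and it can do so only inside $B$. Since $B$ has diameter less than $1$, the coset meets $K$ in exactly one point. That point is private and lies in $B$.
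\end{proof}

\begin{theorem}
\label{thm:polytope}
The body $K$ is a polytope.
\end{theorem}

\begin{proof}
By compactness, there is a finite set $X\subset K$ such that the balls $\ball(x,r_x)$, $x\in X$, cover $K$. We show that every extreme point $v$ of $K$ belongs to $X$, so that $K=\conv(X)$.

Choose $x\in X$ with $v\in\ball(x,r_x)$, and let $w\in \ball(x,r_x)$ be private. The point $2w-x\in\ball(x,2r_x)$ lies in some translate. This translate contains $x$ by \eqref{eq:local}, so it contains the midpoint $w$ of $x$ and $2w-x$. As $w$ is private, the translate is $K$. Thus $2w-x\in K$.

By Lemma \ref{lem:private} we may let $w$ tend to $v$, and we obtain $2v-x\in K$. The extreme point $v$ is now the midpoint of the points $x$ and $2v-x$ of $K$. Hence $v=x$.
\end{proof}

We can therefore write
\[
K=\{y\in\RR^d : \langle a_i,y\rangle\leq b_i,~1\leq i\leq m\},
\]
with one inequality for each facet. For a vertex $v$, let $I(v)=\{i : \langle a_i,v\rangle=b_i\}$ index the facets through $v$. We repeat the preceding argument with $w+u$ in place of $2w-x$.

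\begin{lemma}
\label{lem:push}
Let $v$ be a vertex of $K$, and let $u\in\ball(\origin,r_v)$ satisfy $\langle a_i,u\rangle\geq 0$ for all $i\notin I(v)$. Then $v+u\in K$.
\end{lemma}

\begin{proof}
Let $w\in\ball(v,r_v)$ be private. The point $w+u\in\ball(v,2r_v)$ lies in some translate $K+z$, which contains $v$ by \eqref{eq:local}. Using $w\in K$ in the first line and the assumption on $u$ in the second, we get
\begin{alignat*}{2}
\langle a_i,w-z\rangle &\leq \langle a_i,v-z\rangle\leq b_i &\qquad&\text{for } i\in I(v),\\
\langle a_i,w-z\rangle &\leq \langle a_i,w+u-z\rangle\leq b_i &&\text{for } i\notin I(v).
\end{alignat*}
So $w\in K+z$. As $w$ is private, $z=\origin$, and thus $w+u\in K$. By Lemma \ref{lem:private} we may let $w$ tend to $v$.
\end{proof}

\begin{theorem}
\label{thm:facets}
For every vertex $v$ of $K$, the normals of the facets that miss $v$ span $\RR^d$. In particular, $K$ has at least $2d$ facets.
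\end{theorem}

\begin{proof}
Otherwise some non-zero $u\in\ball(\origin,r_v)$ is orthogonal to all $a_i$ with $i\notin I(v)$. Lemma \ref{lem:push} gives $v\pm u\in K$, which is impossible for a vertex. So at least $d$ facets miss $v$. As in any $d$-polytope, at least $d$ facets contain $v$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. A convex tile has volume $1$, and every convex body properly contained in it has smaller volume. Hence convex tiles are minimal covering, and $[0,1]^d$ shows that the bound $2d$ cannot be improved.

\section{Minimal covering bodies with \texorpdfstring{$2d$}{2d} facets}
\label{sec:equality}

We keep the notation of Section \ref{sec:minimal}. After scaling $u$, Lemma \ref{lem:push} shows that for every vertex $v$ of a minimal covering body and every $u\in\RR^d$,
\begin{equation}
\label{eq:signs}
\langle a_k,u\rangle\geq 0\ \text{ for all } k\notin I(v)
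\quad\Longrightarrow\quad
\langle a_k,u\rangle\leq 0\ \text{ for all } k\in I(v).
\end{equation}
To settle the case of equality, we apply this at both ends of an edge.

\begin{theorem}
\label{thm:equality_text}
A convex body $K\subset\RR^d$ is a minimal covering body with exactly $2d$ facets if and only if it is a parallelepiped and a tile.
\end{theorem}

\begin{proof}
We have just seen that convex tiles are minimal covering, which gives one implication. Conversely, let $K$ be minimal covering with $2d$ facets. By Theorem \ref{thm:facets}, each vertex lies on exactly $d$ facets and misses exactly $d$, and the normals in either group form a basis of $\RR^d$. Fix a vertex $v$, and number the facets so that $I(v)=\{1,\dots,d\}$.

Let $i\in I(v)$. Since $K$ is simple, $v$ has a neighboring vertex $v'$ with
\[
I(v')=(I(v)\setminus\{i\})\cup\{j(i)\}\qquad\text{for some } j(i)>d.
\]
Define $u_i\in\RR^d$ by $\langle a_{j(i)},u_i\rangle=1$ and $\langle a_k,u_i\rangle=0$ for all other $k>d$. By \eqref{eq:signs} at $v$, we have $\langle a_k,u_i\rangle\leq0$ for all $k\leq d$. In particular $\langle a_i,-u_i\rangle\geq0$, so \eqref{eq:signs} applies to $-u_i$ at $v'$. It gives $\langle a_k,u_i\rangle\geq 0$ for $k\in I(v)\setminus\{i\}$. Since $u_i\neq\origin$ and $a_1,\dots,a_d$ is a basis, we conclude that
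\[
\langle a_i,u_i\rangle<0<\langle a_{j(i)},u_i\rangle,
\qquad
\langle a_k,u_i\rangle=0\quad\text{for all } k\notin\{i,j(i)\}.
\]
Thus $u_1,\dots,u_d$ is, up to scaling, the basis dual to $a_1,\dots,a_d$. As $u_i$ is determined by $j(i)$, the indices $j(1),\dots,j(d)$ are distinct, so they exhaust $\{d+1,\dots,2d\}$. Consequently, $a_i$ and $a_{j(i)}$ are both orthogonal to all $u_k$ with $k\neq i$, and they have opposite signs on $u_i$. Hence $a_{j(i)}$ is a negative multiple of $a_i$ for each $i\leq d$, and $K$ is a parallelepiped.

It remains to show that $K$ is a tile. Suppose that $K$ and $K-z$ have a common interior point for some lattice vector $z\neq\origin$. In affine coordinates in which $K=[0,1]^d$, the components of the vector $z$ satisfy $|z_k|<1$. Let $p$ be the vertex of $K$ with $p_k=0$ if $z_k\geq 0$ and $p_k=1$ if $z_k<0$. Every $w\in K$ sufficiently close to $p$ satisfies $w+z\in K$, so it is not private. This contradicts Lemma \ref{lem:private}.
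\end{proof}

\begin{thebibliography}{9}

\bibitem{cfk}
G.~Codenotti, A.~Freyer, and K.~Krivoku\'ca.
\newblock Minimal covering bodies and Brunn-Minkowski type inequalities for the covering radius.
\newblock arXiv:2606.14442, 2026.

\bibitem{lawrencesoltan}
J.~Lawrence and V.~Soltan.
\newblock The intersection of convex transversals is a convex polytope.
\newblock \emph{Beitr\"age Algebra Geom.}, 50(1):283--294, 2009.

\bibitem{leheltoth}
J.~Lehel and G.~T\'oth.
\newblock On the hollow enclosed by convex sets.
\newblock arXiv:2105.14306, 2021.

\bibitem{lianxue}
Y.~Lian and F.~Xue.
\newblock Minimal covering bodies and a Minkowski-type criterion for lattice coverings.
\newblock arXiv:2606.14584, 2026.
\newblock The preprint has several versions. Statement numbers and the description of the proof refer to the one dated September 11, 2026.

\bibitem{schneider}
R.~Schneider.
\newblock \emph{Convex Bodies: The Brunn--Minkowski Theory}.
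\newblock Cambridge University Press, second edition, 2014.

\bibitem{xuezong}
F.~Xue and C.~Zong.
\newblock A note on lattice coverings.
\newblock arXiv:1402.4965, 2014.

\end{thebibliography}

\end{document}
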